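\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Tm}{T_{\mathrm{max}}}

\begin{document}
\title{Boundedness beyond the Conjectured Threshold in the Keller--Segel System with Logarithmic Sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fujie and Senba conjectured that the value $\chi=N/(N-2)$ separates boundedness from blowup in the Keller--Segel system with sensitivity $\chi\log v$. We disprove this in every dimension $N\ge9$. For explicit values of the time constant $\tau$ of the signal, independent of the initial data, all classical solutions in convex domains are global and bounded in the whole conjectured subcritical range, at the conjectured threshold, and slightly above it. In any dimension $N\geq2$, the same holds for all $\chi\le1$ once $\tau>\max\{1,N/4\}$. The proof carries the comparison method of Xiao and Jiang for local sensing models over to second derivatives, where it yields an inequality of Li--Yau type. As a complement, we lower the blowup bound $2N/(N-2)$ of Nagai and Senba for the parabolic-elliptic system, in all dimensions $N\ge3$, to a number below $(N+4)/(N-2)$.
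\end{abstract}

\section{Introduction}
We study classical solutions of the Keller--Segel system with logarithmic sensitivity
\begin{subequations}\label{cp}
\begin{align}
&u_t=\Delta u-\chi\nabla\cdot(u\nabla\log v), &&(x,t)\in\Omega\times(0,\infty),\label{cp1}\\
&\tau v_t-\Delta v+v=u, &&(x,t)\in\Omega\times(0,\infty),\label{cp2}\\
&\partial_\nu u=\partial_\nu v=0, &&(x,t)\in\partial\Omega\times(0,\infty),\label{cp3}\\
&u(x,0)=u_0(x),\quad \tau v(x,0)=\tau v_0(x), &&x\in\Omega.
\end{align}
\end{subequations}
The unknowns are the cell density $u$ and the signal concentration $v$. The domain $\Omega\subset\mathbb R^N$, $N\ge2$, is bounded with $C^\infty$ boundary, and $\chi>0$ and $\tau\ge0$ are constants. The case $\tau>1$ describes a signal that diffuses more slowly than the cells. The data satisfy
\begin{equation}\label{ini}
(u_0,v_0)\in C(\bar\Omega)\times W^{1,\infty}(\Omega),\qquad u_0\ge0,\quad u_0\not\equiv0,\quad v_0>0\ \text{ in }\bar\Omega .
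\end{equation}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

The logarithmic sensitivity expresses the Weber--Fechner law and goes back to Keller and Segel \cite{KS}. Positive multiples of a solution of \eqref{cp} are again solutions, so there is no critical mass, and one looks instead for a critical value of $\chi$. Fujie and Senba \cite{FS18} conjectured that for $N\ge3$ this value is
\[
\chi_c=\frac{N}{N-2}:
\]
all solutions should be global and bounded if $\chi<\chi_c$, and some should blow up if $\chi>\chi_c$. See also \cite[Section 1]{XJ} and \cite{Le26}.

On the side of boundedness, the case $\tau=1$ and $\chi<\sqrt{2/N}$ was treated by Winkler \cite{W11} and Fujie \cite{F15}, with refinements in \cite{La16,Le25}. For general $\tau>0$, the results of Zhao and Zheng \cite{ZZ} and of Wang, Li and Yu \cite{WLY} cover, after rescaling, the range
\begin{equation}\label{ZZ}
\chi(1-\tau+\chi\tau)<\frac2N .
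\end{equation}
This forces $\chi<1$ whatever $\tau$ is. In \cite{FS18}, all $\chi<\chi_c$ are reached in convex domains by a perturbation argument, in which $\tau$ must be large depending on the initial data. Global generalized solutions, not known to be bounded, exist for $\tau=1$, $N\ge4$ and $\chi<\chi_c$ \cite{LW}.

For $\tau=0$, solutions are bounded if $\chi<2/N$ \cite{FWY}. Nagai and Senba \cite{NS} constructed radial solutions blowing up in finite time when $\chi>2N/(N-2)$.

It is thus natural to ask whether, for a fixed $\tau$, boundedness persists for all data up to $\chi_c$, and whether it ends there. Our first result shows that in high dimensions and for a wide range of $\tau$ it does persist, and does not end there.

\begin{theorem}\label{TH1}
Let $\Omega$ be convex, and assume that either
\[
N\ge9\ \text{ and }\ \tau=N+1,\qquad\text{or}\qquad N\ge12\ \text{ and }\ N+1\le\tau\le\frac{N^3}{36}+1 .
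\]
There is $\varepsilon=\varepsilon(N,\tau)>0$ such that, for
\[
0<\chi<\frac{N}{N-2}+\varepsilon
\]
and any data satisfying \eqref{ini}, the classical solution of \eqref{cp} is global and
\begin{equation}\label{ubd}
\sup_{t\ge0}\big\{\|u(\cdot,t)\|_\infty+\|v(\cdot,t)\|_{W^{1,\infty}}\big\}<\infty .
\end{equation}
\end{theorem}

\begin{remark}
For these $N$ and $\tau$, the boundedness half of the conjecture is true and the blowup half is false. We do not determine the actual threshold. Nor does our argument decide the conjecture for $3\le N\le8$, for $\tau\le1$, or in non-convex domains.
\end{remark}

Theorem \ref{TH1} follows from a criterion valid in all dimensions. For $\tau>1$, put
\begin{equation}\label{par}
\beta=\tau-1,\qquad \kappa=\frac{\chi\tau}{\tau-1},\qquad \theta=\kappa-1 .
\end{equation}

\begin{theorem}\label{TH2}
Let $N\ge2$ and $\tau>1$, and let $\Omega$ be convex. Suppose that there is $b\ge0$ such that
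\begin{gather}
b=0\quad\text{or}\quad Nb(1+b)<2(1-\theta^2),\tag{A1}\label{A1}\\
N\beta\,(\theta-b)_+^2<4(1+\theta)(1+b).\tag{A2}\label{A2}
\end{gather}
Then, for any data satisfying \eqref{ini}, the classical solution of \eqref{cp} is global and satisfies \eqref{ubd}.
\end{theorem}

\begin{remark}
The choice $b=0$ already gives the range
\[
0<\chi<\frac{\big(1+\sqrt{1+N(\tau-1)}\big)^2}{N\tau}.
\]
Unlike \eqref{ZZ}, it contains $\chi=1$ as soon as $\tau>\max\{1,N/4\}$. For $N\ge3$ and $\tau=N-1$ it reads $\chi<N/(N-1)$.
\end{remark}

Our last result concerns blowup. For $N\ge3$, set
\[
\chi_N^*=\frac{N+4+\sqrt{(N+4)^2-32}}{2(N-2)} .
\]

\begin{theorem}\label{TH3}
Let $N\ge3$, $\tau=0$, $\Omega=B_R(0)$ and $\chi>\chi_N^*$. There is $r_0=r_0(N,\chi,R)>0$ such that the solution of \eqref{cp} blows up in finite time whenever $u_0$ satisfies \eqref{ini}, is radial, and is supported in $B_{r_0}(0)$.
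\end{theorem}

\begin{remark}
The number $(N-2)\chi_N^*$ is the larger root of $X^2-(N+4)X+8$. Evaluating at $X=2N$ and $X=N+4$ shows that
\[
\chi_N^*<\min\Big\{\frac{2N}{N-2},\frac{N+4}{N-2}\Big\}.
\]
Thus \cite{NS} is improved in every dimension. As $N\to\infty$, the earlier bound tends to $2$, whereas $\chi_N^*=1+O(1/N)$, as does $\chi_c$.
\end{remark}

The main idea comes from the work of Xiao and Jiang \cite{XJ} on the local sensing equation $u_t=\Delta(u\gamma(v))$ coupled with \eqref{cp2}, which builds on the method of Fujie and Jiang \cite{FJ}. Let $\A=I-\Delta$ with Neumann boundary conditions and $w=\A^{-1}[u]$. In \cite{XJ}, the combination $v-w/(1-\tau\bar\gamma)$, with $\bar\gamma$ close to the limiting motility, is compared with a large constant. The constant absorbs the initial data, and the term without a sign becomes a bounded multiple of the difference. The linear comparison principle then applies.

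In \eqref{cp1} the motility equals one, so the corresponding combination is $v+w/\beta$. It satisfies
\[
(\tau\partial_t+\A)\Big[v+\frac w\beta\Big]=\frac\tau\beta\,w-\kappa\,\A^{-1}\big[\nabla\cdot(u\nabla\log v)\big].
\]
The last term is non-local and has no sign. We therefore apply $\A$, and remove the resulting product $\nabla u\cdot\nabla v$ by a gradient correction. This leads to the auxiliary function
\begin{equation}\label{Pintro}
P=\frac1v\,\A\Big[v+\frac w\beta\Big]+\frac\kappa2|\nabla\log v|^2-1 .
\end{equation}
In the main case $\theta>0$, the proof of Theorem \ref{TH2} has three steps.
\begin{itemize}
\item Step I: $P$ solves a scalar parabolic equation whose right-hand side contains no derivative of $u$ (Lemma \ref{keylem}).
\item Step II: $P\le Av^b$ for a large constant $A$, by comparison (Proposition \ref{comparison}).
\item Step III: this bounds $u$ by $C(\sup v)^{1+b}$, and conservation of mass closes the estimate (Lemma \ref{closing}).
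\end{itemize}
In Step II we treat the Hessian term as Li and Yau did for the heat equation \cite{LY}. For equal diffusivities and constant sensitivity, the cancellation of $\nabla u\cdot\nabla v$ in $u+\frac\chi2|\nabla v|^2$ was observed by Winkler \cite{W10b}. The proof of Theorem \ref{TH3} uses moments as in \cite{NS}, with an optimized order and an exact evaluation of the chemotactic term.

Section 2 collects preliminary facts and derives the key identity. Section 3 contains the comparison argument and the proof of Theorem \ref{TH2}. Theorem \ref{TH1} is deduced in Section 4, and Theorem \ref{TH3} is proved in Section 5.

\section{Preliminaries}
The local theory is standard. See \cite{W11,ZZ} for $\tau>0$ and \cite{FWY} for $\tau=0$. Smoothness for positive times follows from parabolic regularity theory \cite{LSU}.

\begin{theorem}\label{local}
Assume \eqref{ini}. Problem \eqref{cp} has a unique maximal classical solution $(u,v)$, defined on an interval $[0,\Tm)$, which is continuous on $\bar\Omega\times[0,\Tm)$ and has $v\in L^\infty_{\mathrm{loc}}([0,\Tm);W^{1,\infty}(\Omega))$. Both components are positive and smooth on $\bar\Omega\times(0,\Tm)$, and $\|u(\cdot,t)\|_1=\|u_0\|_1$. If $\Tm<\infty$, then $\|u(\cdot,t)\|_\infty+\|v(\cdot,t)\|_{W^{1,\infty}}$ is unbounded as $t\nearrow\Tm$.
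\end{theorem}

We use the following form of the comparison principle. It is proved by testing with $f_+$ and applying the inequalities of Young and Gronwall.

\begin{lemma}\label{lin}
Let $d>0$, and let $B$ and $g$ be bounded on $\Omega\times(t_0,T)$. Suppose that $f\in C^{2,1}(\bar\Omega\times[t_0,T])$ satisfies
\[
df_t-\Delta f+B\cdot\nabla f\le gf,\qquad \partial_\nu f\le0\ \text{ on }\partial\Omega,\qquad f(\cdot,t_0)\le0 .
\]
Then $f\le0$.
\end{lemma}

From here to the end of Section 4, we assume that $\tau>1$. We fix $t_0\in(0,\Tm)$ and set
\[
M(T)=\max\Big\{1,\ \max_{\bar\Omega\times[t_0,T]}v\Big\},\qquad t_0<T<\Tm .
\]
Constants denoted by $C$ do not depend on $T$. For $0\le t_1\le t<\Tm$, equation \eqref{cp2} gives
\begin{equation}\label{duh}
v(t)=e^{\frac{t-t_1}\tau(\Delta-1)}v(t_1)+\int_0^{(t-t_1)/\tau}e^{-s}e^{s\Delta}u(t-\tau s)\,ds .
\end{equation}
Take $t_1=0$. For $t\le2\tau$, the first term is at least $e^{-2}\min v_0$. For $t\ge2\tau$, the second is at least a fixed multiple of $\|u_0\|_1$, because the Neumann heat kernel has a positive lower bound for $s\in[1,2]$. As in \cite{F15}, we obtain a constant $v_*>0$ with
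\begin{equation}\label{low}
v\ge v_*\qquad\text{in }\bar\Omega\times[0,\Tm).
\end{equation}

The next lemma reduces boundedness to a control of $u$ by $v$.

\begin{lemma}\label{closing}
Let $0\le b<2/N$. Suppose that $u\le CM(T)^{1+b}$ in $\bar\Omega\times[t_0,T]$ for all $T\in(t_0,\Tm)$. Then $\Tm=\infty$ and \eqref{ubd} holds.
\end{lemma}
\begin{proof}
Since $(1+b)(1-2/N)<1$, there is $p>N/2$ with $\alpha:=(1+b)(1-1/p)<1$. By conservation of mass,
\[
\|u(t)\|_p\le\|u_0\|_1^{1/p}\|u(t)\|_\infty^{1-1/p}\le CM(T)^\alpha,\qquad t\in[t_0,T].
\]
We recall the standard estimates (see \cite[Lemma 1.3]{W10a})
\[
\|e^{s\Delta}f\|_\infty\le C\big(1+s^{-\frac N{2p}}\big)\|f\|_p,\qquad
\|\nabla e^{s\Delta}f\|_\infty\le C\big(1+s^{-\frac12}\big)\|f\|_\infty .
\]
The first one and \eqref{duh} with $t_1=t_0$ give $M(T)\le C+CM(T)^\alpha$. Hence $M(T)\le C$, and $u$ and $v$ are bounded on $\bar\Omega\times[0,\Tm)$. The second one and \eqref{duh} with $t_1=0$ then bound $\nabla v$ for $t\ge t_0$. We conclude by Theorem \ref{local}.
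\end{proof}

We now derive the key identity. With $\beta,\kappa,\theta$ as in \eqref{par}, let
\[
h=\log v,\qquad G=|\nabla h|^2,\qquad z=\frac{u}{\beta v},\qquad a=1-\frac\kappa2,
\qquad \cL=\tau\partial_t-\Delta-2\nabla h\cdot\nabla .
\]
Equation \eqref{cp2} becomes
\begin{equation}\label{heq}
\tau h_t=\Delta h+G+\beta z-1,
\end{equation}
and the function \eqref{Pintro} can be written as
\begin{equation}\label{Pdef}
P=z-\Delta h-aG=\tau z-\tau h_t+\frac\kappa2G-1 .
\end{equation}
For $j\in\mathbb R$ and $y=uv^{-j}$, we have $\nabla u-\chi u\nabla h=v^j\big(\nabla y+(j-\chi)y\nabla h\big)$. Thus \eqref{cp1} is equivalent to
\begin{equation}\label{yeq}
y_t=\Delta y+(2j-\chi)\nabla h\cdot\nabla y+y\big[(j-\chi)(\Delta h+jG)-jh_t\big].
\end{equation}

\begin{lemma}\label{keylem}
Let
\[
S=1-\beta\Big(\kappa z+\frac{\theta\kappa}2G-\theta P\Big).
\]
In $\Omega\times(0,\Tm)$ we have
\begin{align}
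z_t&=\Delta z+(2-\chi)\nabla h\cdot\nabla z+\frac1\tau zS,\label{zeq}\\
\cL[P]&=-\kappa|D^2h|^2+zS.\label{keyid}
\end{align}
Moreover $\partial_\nu z=0$ on $\partial\Omega$, and $\partial_\nu P\le0$ on $\partial\Omega$ if $\Omega$ is convex.
\end{lemma}
\begin{proof}
Note that $\tau(1-\chi)-1=-\beta\theta$ and $\Delta h+G=z-P+\frac\kappa2G$. By \eqref{heq},
\[
\tau\big[(1-\chi)(\Delta h+G)-h_t\big]=-\beta\theta(\Delta h+G)-\beta z+1=S .
\]
So \eqref{zeq} is \eqref{yeq} with $j=1$. Since $\tau(2-\chi)-2=2a\beta$, it follows that
\[
\cL[z]=\beta\Delta z+2a\beta\,\nabla h\cdot\nabla z+zS .
\]
Differentiating \eqref{heq} and using $\Delta G=2|D^2h|^2+2\nabla h\cdot\nabla\Delta h$, we also find
\[
\cL[\Delta h]=2|D^2h|^2+\beta\Delta z,\qquad
\cL[G]=-2|D^2h|^2+2\beta\,\nabla h\cdot\nabla z .
\]
In $\cL[z-\Delta h-aG]$ both $\Delta z$ and $\nabla h\cdot\nabla z$ cancel. As $2-2a=\kappa$, we obtain \eqref{keyid}.

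By \eqref{cp3}, the normal derivatives of $z$, $h$ and $h_t$ vanish. Hence $\partial_\nu P=\frac\kappa2\partial_\nu G$ by \eqref{Pdef}. Differentiating $\nabla h\cdot\nu=0$ along the tangent vector $\nabla h$ gives
\[
\partial_\nu G=-2\,\mathrm{II}(\nabla h,\nabla h),
\]
where $\mathrm{II}$ is the second fundamental form of $\partial\Omega$. This form is non-negative when $\Omega$ is convex.
\end{proof}

\section{Uniform-in-time boundedness with a slowly diffusing signal}
This section is devoted to Theorem \ref{TH2}. We begin with an algebraic inequality. For $\theta>0$, $b\ge0$ and real variables $\phi,z,G\ge0$, define
\[
F_b(\phi,z,G)=\frac1N(\phi-z+aG)^2+\beta z\Big(z+\frac\theta2G-\frac{\theta-b}\kappa\phi\Big)-\frac{b(1+b)}\kappa G\phi .
\]

\begin{lemma}\label{alg}
Let $\theta>0$, and assume that \eqref{A1} and \eqref{A2} hold for some non-negative number. Then there are $b\in[0,2/N)$ and $\eta>0$ such that
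\begin{equation}\label{Fpos}
F_b(\phi,z,G)\ge\eta\,\phi\,(z+b\phi)\qquad\text{for all }\phi,z,G\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
If $N\beta\theta^2<4\kappa$, we take $b=0$. Otherwise the number $b$ given by the hypothesis is positive, and we replace it by $\min\{b,\theta\}$. In both cases $0\le b\le\theta$, conditions \eqref{A1} and \eqref{A2} hold, and $b<2/N$.

Put $\delta=(\theta-b)/\kappa$, so that $1-\delta=(1+b)/\kappa$. Condition \eqref{A2} reads $N\beta\delta^2<4(1-\delta)$. Therefore the quadratic form
\[
Q(X,z)=\frac{X^2}N-\beta\delta Xz+\beta(1-\delta)z^2
\]
is positive definite.

\emph{Case $b=0$.} Let $X=\phi-z+aG$. We substitute $\phi=X+z-aG$ and use $\frac\theta2+a\delta=\delta>0$ to get
\[
F_0=Q(X,z)+\beta\delta\,zG .
\]
Since $\phi z\le|X|z+z^2+|a|zG$, this implies \eqref{Fpos}.

\emph{Case $b>0$.} Now $\theta<1$ by \eqref{A1}, so that $0<a<1/2$, and $N\beta\theta^2\ge4\kappa$. Let $X=\phi-z-aG$. We have
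\[
(\phi-z+aG)^2=X^2+4aG(\phi-z),\qquad
\frac\theta2-a\delta=\frac{\theta^2+ab}\kappa,\qquad 4a\kappa=2(1-\theta^2).
\]
Consequently,
\[
F_b=Q(X,z)+\frac{2(1-\theta^2)-Nb(1+b)}{N\kappa}\,G\phi+\Big(\frac{\beta(\theta^2+ab)}\kappa-\frac{4a}N\Big)zG .
\]
The coefficient of $G\phi$ is positive by \eqref{A1}. The coefficient of $zG$ is positive because $\beta\theta^2/\kappa\ge4/N$. Finally, $\phi^2=\phi(X+z)+aG\phi$ and Young's inequality give
\[
\phi^2\le(X+z)^2+2aG\phi .
\]
Hence $\phi^2+z^2\le CF_b$, and \eqref{Fpos} follows.
\end{proof}

We can now carry out the comparison argument.

\begin{proposition}\label{comparison}
Under the assumptions of Theorem \ref{TH2}, let $\theta>0$ and let $b$ be given by Lemma \ref{alg}. There is $A>0$ such that
\begin{equation}\label{LY}
P=\frac{u}{(\tau-1)v}-\frac{\Delta v}v+\frac\kappa2\frac{|\nabla v|^2}{v^2}\le Av^b\qquad\text{in }\bar\Omega\times[t_0,\Tm).
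\end{equation}
\end{proposition}
\begin{proof}
By \eqref{low}, we may choose $A$ so large that $\phi:=Av^b$ satisfies
\begin{equation}\label{shift}
\kappa\eta\phi\ge1\ \text{ in }\bar\Omega\times[t_0,\Tm),\qquad \phi(\cdot,t_0)\ge P(\cdot,t_0)\ \text{ in }\bar\Omega .
\end{equation}
For $\xi\in\mathbb R$, with $z$ and $G$ evaluated at $(x,t)$, set
\[
H(x,t,\xi)=-\frac\kappa N(\xi-z+aG)^2+z-\beta z\Big(\kappa z+\frac{\theta\kappa}2G-\theta\xi\Big).
\]
Since $|D^2h|^2\ge(\Delta h)^2/N$ and $-\Delta h=P-z+aG$, the key identity \eqref{keyid} gives
\[
\cL[P]\le H(x,t,P).
\]
By \eqref{heq}, $\cL[h]=\beta z-1-G$. As $\phi=Ae^{bh}$, it follows that
\[
\cL[\phi]=b\phi\big(\beta z-1-(1+b)G\big).
\]
Using \eqref{Fpos} and \eqref{shift}, we obtain
\[
\cL[\phi]-H(x,t,\phi)=\kappa F_b(\phi,z,G)-(z+b\phi)\ge(\kappa\eta\phi-1)(z+b\phi)\ge0 .
\]
Subtraction yields
\[
\cL[P-\phi]\le g\,(P-\phi),\qquad g=\int_0^1\partial_\xi H\big(x,t,sP+(1-s)\phi\big)\,ds .
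\]
For each $T<\Tm$, both $g$ and $\nabla h$ are bounded on $\bar\Omega\times[t_0,T]$. Moreover, $\partial_\nu(P-\phi)\le0$ by Lemma \ref{keylem}. In view of \eqref{shift}, Lemma \ref{lin} gives $P\le\phi$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{TH2}.}
Fix $T\in(t_0,\Tm)$ and write $M=M(T)$.

Suppose first that $\theta>0$, and let $b$ and $A$ be as in Proposition \ref{comparison}. By \eqref{zeq} and \eqref{LY},
\[
z_t-\Delta z-(2-\chi)\nabla h\cdot\nabla z\le\frac z\tau\big(1+\beta\theta AM^b-\beta\kappa z\big)\le-\frac{\beta\kappa}\tau z\,(z-Z)
\]
in $\Omega\times[t_0,T]$, where
\[
Z=\max\Big\{\|z(\cdot,t_0)\|_\infty,\ \frac{1+\beta\theta AM^b}{\beta\kappa}\Big\}\le CM^b .
\]
Lemma \ref{lin}, applied to $z-Z$, gives $z\le Z$. Thus $u=\beta zv\le CM^{1+b}$, and Lemma \ref{closing} applies.

The case $\theta\le0$ is contained in \eqref{ZZ}, but a direct proof is short. Let $y=uv^{-\kappa}$. Since $\kappa-\chi=\kappa/\tau$, equations \eqref{yeq} and \eqref{heq} give
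\[
y_t-\Delta y-(2\kappa-\chi)\nabla h\cdot\nabla y=\frac\kappa\tau y\big(\theta G+1-yv^\theta\big)\le\frac\kappa\tau y\big(1-yM^\theta\big).
\]
As above, $y\le\max\{\|y(\cdot,t_0)\|_\infty,M^{-\theta}\}\le CM^{-\theta}$. Hence $u\le CM^{\kappa-\theta}=CM$, and Lemma \ref{closing} applies with $b=0$. \qed

\section{Boundedness beyond the conjectured threshold}
It remains to check the conditions of Theorem \ref{TH2} at $\chi=\chi_c$.

\begin{lemma}\label{check}
Let $N$ and $\tau$ be as in Theorem \ref{TH1}, and let $\chi=N/(N-2)$. Then \eqref{A1} and \eqref{A2} hold for some $b>0$.
\end{lemma}
\begin{proof}
Here $\beta\ge N$, and
\[
\theta=\frac2{N-2}+\frac N{(N-2)\beta}\le\frac3{N-2}.
\]

\emph{Case $N\ge9$, $\beta=N$.} Let $s=1/(N-2)\le1/7$, so that $\theta=3s$. Take $b=7/(5N)$, and note that $b\ge s$. Condition \eqref{A1} holds because
\[
Nb(1+b)\le\frac{364}{225}<\frac{80}{49}\le2(1-\theta^2).
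\]
Next, $N(\theta-b)=\frac85+6s$. Hence \eqref{A2} follows from
\[
4(1+3s)(1+s)-\Big(\frac85+6s\Big)^2=\frac{36}{25}-\frac{16}5s-24s^2\ge\frac{36}{25}-\frac{16}{35}-\frac{24}{49}>0 .
\]

\emph{Case $N\ge12$, $N\le\beta\le N^3/36$.} Take $b=2/(N+3)$. Then \eqref{A1} is equivalent to $(N+3)^2\theta^2<N+9$. This holds since
\[
(N+3)^2\theta^2\le9\Big(\frac{N+3}{N-2}\Big)^2\le\frac{81}4<N+9 .
\]
Moreover,
\[
0<\theta-b=\frac{10}{(N-2)(N+3)}+\frac N{(N-2)\beta}<\frac{10}{N^2}+\frac N{(N-2)\beta},
\]
so that
\[
\sqrt{N\beta}\,(\theta-b)<f(\beta):=\frac{10\sqrt{N\beta}}{N^2}+\frac N{N-2}\sqrt{\frac N\beta}.
\]
The function $f$ is convex in $\sqrt\beta$, so its maximum is attained at an endpoint. For $N\ge12$,
\[
f(N)=\frac{10}N+\frac N{N-2}\le f\Big(\frac{N^3}{36}\Big)=\frac53+\frac6{N-2}\le2+\frac4{N+3}=2(1+b).
\]
The last inequality is equivalent to $(N-12)(N+7)\ge0$. Since $b<\theta$, we obtain \eqref{A2}.
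\end{proof}

\noindent\textbf{Proof of Theorem \ref{TH1}.}
Fix $b$ as in Lemma \ref{check}. The inequalities \eqref{A1} and \eqref{A2} are strict, so they still hold at $\chi=\chi_c+\varepsilon$ for some $\varepsilon>0$.

The number $\theta$ increases with $\chi$. For $\theta\ge0$, the function $1-\theta^2$ decreases and $(\theta-b)_+^2/(1+\theta)$ does not decrease. Hence the same $b$ is admissible for every $\chi<\chi_c+\varepsilon$ with $\theta\ge0$. If $\theta<0$, then $b=0$ is admissible. Theorem \ref{TH2} now gives the claim. \qed

\begin{remark}
Fix $c\in(2,3)$, and take $\tau=N+1$, $\chi=1+c/N$ and $b=2/(N+3)$. As $N\to\infty$, we have $(N+3)^2\theta^2\to(c+1)^2$ and $N\beta(\theta-b)^2\to(c-1)^2<4$. Thus Theorem \ref{TH2} applies for all large $N$. For comparison, $\chi_c=1+2/N+O(N^{-2})$.
\end{remark}

\section{Finite-time blowup with a quasi-stationary signal}
In this section $N\ge3$, $\tau=0$, $\Omega=B_R(0)$ and $u_0$ is radial. By uniqueness the solution is radial. After multiplying it by a constant, we may assume that
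\begin{equation}\label{mass}
\int_0^Ru\,r^{N-1}dr=\int_0^Rv\,r^{N-1}dr=1 .
\end{equation}
Constants now depend only on $N$, $\chi$ and $R$. Put $n=N-2$ and $\xi=-rv_r/v$. Equation \eqref{cp2} becomes
\begin{equation}\label{ric}
r\xi_r+\xi(n-\xi)+r^2=\frac{r^2u}v\ge0,\qquad \xi(0,t)=\xi(R,t)=0 .
\end{equation}

\begin{lemma}\label{xib}
For $0<t<\Tm$, we have $-r\le\xi\le n+r$ and $v(R,t)\le C$.
\end{lemma}
\begin{proof}
Wherever $\xi>n+r$, \eqref{ric} gives $\xi_r>n\ge1$. This inequality would therefore persist up to $r=R$, contradicting $\xi(R,t)=0$. Wherever $\xi<-r$, \eqref{ric} gives $\xi_r>0$. Then $\xi+r$ would stay below a negative constant as $r$ decreases to $0$, contradicting $\xi(0,t)=0$.

In particular $|(\log v)_r|\le C$ on $[R/2,R]$. The bound on $v(R,t)$ follows from \eqref{mass}.
\end{proof}

Next we choose the order of the moment. For $\lambda>0$, let
\[
\mu(\lambda)=\frac{6n\lambda-n^2-\lambda^2}{8\lambda}.
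\]
The equation $\chi\mu(\lambda)=\lambda+2$ is equivalent to
\[
(8+\chi)\lambda^2-2(3n\chi-8)\lambda+n^2\chi=0 .
\]
Its discriminant is $32\big((n\chi)^2-(N+4)n\chi+8\big)$, which vanishes at $\chi=\chi_N^*$. Since $3n\chi_N^*>8$, the double root is positive, and it equals $n\sqrt{\chi_N^*/(8+\chi_N^*)}<n$. For $\chi>\chi_N^*$, we can therefore fix $\lambda$ near this root so that, with $\mu=\mu(\lambda)$,
\begin{equation}\label{lam}
0<\lambda<n,\qquad\lambda\ne n-2,\qquad\chi\mu>\lambda+2 .
\end{equation}
Define
\[
I(t)=\int_0^Ru\,r^{\lambda+3}dr,\qquad J(t)=\int_0^Ru\,r^{\lambda+1}dr .
\]

\begin{lemma}\label{drift}
For every $\varepsilon>0$ there is $C_\varepsilon>0$ such that
\[
\int_0^Ru\,\xi\,r^{\lambda+1}dr\ge(\mu-\varepsilon)J-C_\varepsilon,\qquad0<t<\Tm .
\]
\end{lemma}
\begin{proof}
For any polynomial $\Psi$,
\[
\big(r^\lambda v\Psi(\xi)\big)_r=r^{\lambda-1}v\big[(\lambda-\xi)\Psi(\xi)+r\xi_r\Psi'(\xi)\big].
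\]
Write $\mathcal T\Psi(\xi)=(\xi-\lambda)\Psi(\xi)+\xi(n-\xi)\Psi'(\xi)$. Integrating and using \eqref{ric}, we get
\begin{equation}\label{id}
\int_0^Ru\Psi'(\xi)r^{\lambda+1}dr=R^\lambda v(R,t)\Psi(0)+\int_0^Rv\big[\mathcal T\Psi(\xi)+r^2\Psi'(\xi)\big]r^{\lambda-1}dr .
\end{equation}

First take $\Psi(\xi)=\xi-n+\lambda$. Then $\mathcal T\Psi=\lambda(n-\lambda)>0$, so \eqref{id} and Lemma \ref{xib} give
\begin{equation}\label{vJ}
\int_0^Rv\,r^{\lambda-1}dr\le C(J+1).
\end{equation}

Next let $\xi_0=(n-\lambda)/2$ and take $\Psi(\xi)=\frac12\xi^2-\mu\xi-\frac{n\xi_0^2}{2\lambda}$. Comparing coefficients shows that
\[
\mathcal T\Psi(\xi)=\frac12(\xi-\xi_0)^2(n-\xi).
\]
By Lemma \ref{xib}, $\mathcal T\Psi(\xi)+r^2\Psi'(\xi)\ge-Cr$. Hence \eqref{id} yields
\[
\int_0^Ru(\xi-\mu)r^{\lambda+1}dr\ge-C-C\int_0^Rv\,r^\lambda dr .
\]
Split the last integral at $r=\rho\in(0,R)$. By \eqref{vJ} and \eqref{mass}, it is at most $C\rho(J+1)+\rho^{\lambda+1-N}$. It remains to take $\rho$ small.
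\end{proof}

\noindent\textbf{Proof of Theorem \ref{TH3}.}
Let $\sigma=\lambda+2-n$. By \eqref{lam}, $\sigma\ne0$ and $\sigma<2$. We multiply \eqref{cp1} by $r^{\sigma+N-1}/\sigma=r^{\lambda+3}/\sigma$ and integrate by parts:
\[
\frac{I'}\sigma=-\int_0^R\Big(u_r+\frac{\chi u\xi}r\Big)r^{\lambda+2}dr
=-R^{\lambda+2}u(R,t)+(\lambda+2)J-\chi\int_0^Ru\,\xi\,r^{\lambda+1}dr .
\]
By Lemma \ref{drift} and \eqref{lam}, there are $c_1,c_2>0$ such that $I'/\sigma\le-c_1J+c_2$.

With respect to the probability measure $u\,r^{N-1}dr$, the quantities $I$ and $J$ are the means of $r^\sigma$ and $r^{\sigma-2}$. The function $s\mapsto s^{1-2/\sigma}$ is convex on $(0,\infty)$, both for $\sigma<0$ and for $0<\sigma<2$. Jensen's inequality thus gives $J\ge\ell^{\sigma-2}$, where $\ell=I^{1/\sigma}$. The function $\ell$ is positive and continuous on $[0,\Tm)$, and $I'/\sigma=\ell^{\sigma-1}\ell'$. Therefore
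\[
\ell\ell'\le-c_1+c_2\ell^{2-\sigma}.
\]
Choose $r_0\in(0,R)$ with $c_2r_0^{2-\sigma}\le c_1/2$. If $u_0$ is supported in $B_{r_0}(0)$, then $\ell(0)\le r_0$. It follows that $\ell$ decreases and $(\ell^2)'\le-c_1$ on $(0,\Tm)$. Since $\ell>0$, we conclude that $\Tm\le r_0^2/c_1$. \qed

\end{document}
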